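\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\RCAw}{\mathrm{RCA}_0^\omega}
\newcommand{\ACAw}{\mathrm{ACA}_0^\omega}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAw}{\mathrm{WE\text{-}PA}^\omega}
\newcommand{\QFAC}{\mathrm{QF\text{-}AC}^{1,0}}
\newcommand{\Aqf}{A_{\mathit{qf}}}
\newcommand{\Sys}{\ACAw+(\mu)+(\U)}
\newcommand{\conv}{\rightsquigarrow}

\title[Ultrafilters and Banach--Mazur functionals]{Non-principal ultrafilters, Banach--Mazur functionals and higher order reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

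\begin{abstract}
Kreuzer proved that a non-principal ultrafilter and Feferman's $\mu$ can be added $\Pi^1_2$-conservatively to $\ACAw$, and that realizers in G\"odel's system $T$ can be extracted from proofs in the resulting theory.

We give a short proof of both results. The Banach--Mazur functionals over any countable model of $\ACA$ form a model of this theory with the same numbers and functions. Conservativity follows for all second order sentences, and program extraction reduces to G\"odel's theorem for Peano arithmetic.
\end{abstract}

\maketitle

This paper gives a short proof of Kreuzer's theorem \cite{Kr12} on non-principal ultrafilters in arithmetic in all finite types.

Write $(\U)$ for the axiom that provides a non-principal ultrafilter on $\mathbb N$ as a functional of type $2$, and $(\mu)$ for the axiom that provides Feferman's search operator. The theorem has two parts:
\begin{itemize}
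\item $\Sys$ is $\Pi^1_2$-conservative over $\ACAw$, and conservative over $\PA$;
\item a proof of $\forall f\,\exists g\,\Aqf(f,g)$ in this theory, with $\Aqf$ quantifier free, yields a term $t$ of G\"odel's $T$ such that $\forall f\,\Aqf(f,tf)$.
\end{itemize}
We will prove both, the first for all second order sentences.

The difficulty is that terms of high type can call the ultrafilter in a nested way, and one has to control the functions of type $1$ that arise from this. We avoid analyzing such terms. Over a given model of $\ACA$ we admit as functionals all maps that take sequences of the model to sequences of the model. This condition is preserved by $\lambda$-abstraction and gives nothing new at type $1$. One descending chain of cohesive sets produces an ultrafilter that satisfies it.

\subsubsection*{Comparison to other approaches}
Kreuzer eliminates extensionality, applies the functional interpretation, normalizes the extracted terms and builds partial ultrafilters along their subterm ordering. He then removes $\mu$ by a theorem of Feferman, and obtains the realizer through bar recursion and its ordinal analysis. The sequel \cite{Kr15} retains the first four steps. Our proof of conservation needs none of these tools, and our proof of extraction needs only G\"odel's interpretation of Peano arithmetic. The resulting algorithm contains a terminating search for a derivation, whereas Kreuzer transforms the given proof. For readers who want such a transformation, the appendix derives one from the same ideas.

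In the language of second order arithmetic with a predicate for the ultrafilter, conservativity over $\ACA$ is due to Enayat \cite{En06} and Towsner \cite{To14}; see also Montalb\'an and Shore \cite{MS18}. These results do not cover the finite types. Our ultrafilter is the one familiar from this setting. Lemmas~\ref{lem:coh} and~\ref{lem:ultra} are known, going back to MacDowell and Specker \cite{MS61} and Gaifman \cite{Ga76}; see \cite{Ki84,En06}. We include their proofs.

The closest model-theoretic result is due to Hunter \cite[Theorem~2.5]{Hu08}, who expands every model of $\ACA$ to a model of $\RCAw+(\mu)$; see \cite{ST26} for a recent use. He builds a term model, and for a term model one has to show that the terms define no new functions. In our model this is immediate from the definition.

That definition is also borrowed. It is the Banach--Mazur notion of computability, taken to higher types as by Mulry \cite{Mu82}, with the functions of a model in place of the recursive ones. We use the form of the function space known from quasi-Borel spaces \cite{HKSY17}. What appears to be new is the use of this structure for conservation results.

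\subsection*{Logical system}

The types are generated from $0$ by forming $\sigma\to\tau$, with $1:=0\to0$ and $2:=1\to 0$. The terms of $T_0$ are built by application from variables, zero, successor and constants $\Pi,\Sigma,R_0$ with
\begin{gather*}
\Pi xy=x,\qquad \Sigma xyz=xz(yz),\\
R_00yz=_0y,\qquad R_0(x+1)yz=_0z(R_0xyz)x.
\end{gather*}
Prime formulas are equations of type $0$, and equality at higher types is defined pointwise.

Kohlenbach's system $\RCAw$ \cite{Ko05} consists of classical logic, the axioms for equality and for these constants, extensionality, quantifier free induction and
\[
\QFAC\colon\quad \forall f^1\exists x^0\,\Aqf(f,x)\rightarrow\exists F^2\,\forall f^1\,\Aqf(f,Ff).
\]
Parameters of all types are allowed in both schemata. Adding $\Pi^0_1$-comprehension gives $\ACAw$. This comprehension follows from
\[
(\mu)\colon\quad \exists\mu^2\,\forall f^1\,\bigl(\exists x\,f(x)=0\rightarrow f(\mu f)=0\bigr).
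\]
A formula of $\RCAw$ is \emph{second order} if all its variables have type $0$ or $1$. Its terms may have subterms of any type.

G\"odel's $T$ has recursors of all types. By $\PAw$ we denote the usual weakly extensional Peano arithmetic over these terms, with induction for all formulas \cite{Ko08}. A model of $\PAw$ is a model of the set of its theorems.

\begin{definition}[{$(\U)$, \cite{Kr12}}]\label{def:U}
A function $X^1$ represents the set of its zeros, and $X\in\U$ stands for $\U(X)=0$. The axiom $(\U)$ asserts that there is a $\U^2$ such that for all $X^1,Y^1$
\begin{gather*}
X\in\U\lor\overline X\in\U,\qquad X\cap Y\in\U\rightarrow Y\in\U,\qquad X,Y\in\U\rightarrow X\cap Y\in\U,\\
X\in\U\rightarrow\forall n\,\exists k>n\;(k\in X),\qquad \U(X)=\U(\lambda n.\min(Xn,1)).
\end{gather*}
\end{definition}

\begin{theorem}[Program extraction]\label{thm:ext}
Let $\Aqf(f,g)$ be a quantifier free formula of $\RCAw$ whose only variables are $f^1,g^1$. From a proof
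\[
\Sys\vdash\forall f\,\exists g\,\Aqf(f,g)
\]
one can compute a closed term $t\in T$ such that $\forall f\,\Aqf(f,tf)$ holds, and is even provable in $\PAw$.
\end{theorem}

This theorem and the conservation result, Theorem~\ref{thm:cons}, are obtained in three steps:
\begin{enumerate}
\item[1.] Every countable model of $\ACA$ carries an ultrafilter that takes sequences of sets in the model to sets in the model.
\item[2.] The Banach--Mazur functionals over the model include this ultrafilter and satisfy $\Sys$.
\item[3.] If the model came from a finite type structure, then terms of $T_0$ with parameters of type $0$ and $1$ keep their values.
\end{enumerate}

We present a model of $\ACA$ as a pair $(M,S)$, where $S$ is the set of its functions $M\to M$. Thus $S$ is closed under arithmetical definitions and primitive recursion, and induction holds for arithmetical formulas, all with parameters \cite{Si99}. Functions of several variables are coded by pairing. A \emph{set} is the zero set of a member of $S$, and \emph{infinite} means unbounded in $M$. We write $C\subseteq^*X$ if $C\setminus X$ is bounded.

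\subsection*{The ultrafilter}

A set $D$ is \emph{cohesive} for a sequence of sets $(X_n)$ if for each $n$ either $D\subseteq^*X_n$ or $D\subseteq^*\overline{X_n}$.

\begin{lemma}[$\ACA$]\label{lem:coh}
Every infinite set $C$ has an infinite subset that is cohesive for a given sequence $(X_n)$.
\end{lemma}
\begin{proof}
Let $p_n(x)$ be the binary string that records to which of $X_0,\dots,X_{n-1}$ the number $x$ belongs. Call a string of length $n$ \emph{frequent} if it equals $p_n(x)$ for infinitely many $x\in C$. The empty string is frequent. Every frequent string has a frequent extension by one bit, and its initial segments are frequent. So for each $n$ there is a lexicographically least frequent string $b_n$ of length $n$, and $b_{n+1}$ extends $b_n$.

Let $d_n$ be the least $x\in C$ with $x>n$ and $p_n(x)=b_n$. The set of all $d_n$ is arithmetically defined and infinite. It is cohesive because the $d_k$ with $k>n$ all lie on the same side of $X_n$.
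\end{proof}

\begin{lemma}\label{lem:ultra}
Let $(M,S)$ be a countable model of $\ACA$. There is an ultrafilter $\U$ on its sets, with only infinite members, such that $\{n\in M\mid X_n\in\U\}$ is a set of the model for every sequence $(X_n)_{n\in M}$ coded in $S$.
\end{lemma}
\begin{proof}
Outside the model, list the coded sequences in order type $\omega$. By Lemma~\ref{lem:coh} choose infinite sets $M=C_0\supseteq C_1\supseteq\cdots$ such that $C_{i+1}$ is cohesive for the $i$-th sequence. Then
\[
\U:=\{X\mid C_i\subseteq^*X\text{ for some }i\in\omega\}
\]
is a filter of infinite sets. Every set occurs in some sequence, so $\U$ is an ultrafilter. If $(X_n)$ is the $i$-th sequence, then $X_n\in\U$ is equivalent to the arithmetical condition $C_{i+1}\subseteq^*X_n$.
\end{proof}

\subsection*{Banach--Mazur functionals}

Fix a countable model $(M,S)$ of $\ACA$. All sequences are indexed by $M$.

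\begin{definition}\label{def:BM}
By recursion on the type $\sigma$ we define a domain $B_\sigma$ and say which sequences in $B_\sigma$ are \emph{admissible}.
\begin{itemize}
\item $B_0:=M$. A sequence $(a_n)$ is admissible if $n\mapsto a_n$ belongs to $S$.
\item $B_{\sigma\to\tau}$ consists of all maps $B_\sigma\to B_\tau$ that take admissible sequences to admissible sequences. A sequence $(F_n)$ of such maps is admissible if $(F_{r(n)}a_n)$ is admissible for every $r\in S$ and every admissible $(a_n)$.
\end{itemize}
\end{definition}

The following facts can be read off from the definition, since $S$ contains the constant functions and the identity and is closed under composition.
\begin{enumerate}
\item[(a)] Constant sequences are admissible.
\item[(b)] If $(a_n)$ is admissible and $r\in S$, then $(a_{r(n)})$ is admissible.
\item[(c)] If $(F_n)$ and $(a_n)$ are admissible, then so is $(F_na_n)$.
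\end{enumerate}
Call a map $\Phi\colon B_{\sigma_1}\times\dots\times B_{\sigma_k}\to B_\tau$ admissible if $(\Phi(a^1_n,\dots,a^k_n))$ is admissible whenever all the $(a^i_n)$ are.

\begin{lemma}[abstraction]\label{lem:abs}
If $\Phi$ is admissible, then $\lambda x_1\dots\lambda x_k.\Phi(x_1,\dots,x_k)$ belongs to $B_{\sigma_1\to\dots\to\sigma_k\to\tau}$.
\end{lemma}
\begin{proof}
For $k=1$ this is the definition. For $k>1$ put $\Psi(\vec x):=\lambda y.\Phi(\vec x,y)$. By~(a), each $\Psi(\vec x)$ lies in $B_{\sigma_k\to\tau}$. If $(\vec x_n)$ and $(y_n)$ are admissible and $r\in S$, then $(\Phi(\vec x_{r(n)},y_n))$ is admissible by~(b). So $\Psi$ is an admissible map of $k-1$ arguments, and we conclude by induction.
\end{proof}

\begin{proposition}\label{pro:model}
The structure $B=(B_\sigma)_\sigma$ is a model of $\Sys$ with $B_0=M$ and $B_1=S$.
\end{proposition}
\begin{proof}
A map $f\colon M\to M$ is in $B_1$ if and only if $f\circ a\in S$ for all $a\in S$, that is, if and only if $f\in S$. Let $(f_n)$ and $(z_n)$ be admissible of type $1$ and $0\to0\to0$. Applying (b) and (c) with the projections of the pairing function shows that
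\begin{equation}\label{eq:joint}
(n,i)\mapsto f_ni\qquad\text{and}\qquad(n,i,j)\mapsto z_nij\qquad\text{belong to }S.
\end{equation}

By Lemma~\ref{lem:abs}, to find the required functionals in $B$ it suffices to check that they are admissible maps.
\begin{itemize}
\item This is clear for the successor and for $(x,y)\mapsto x$. For $(x,y,z)\mapsto xz(yz)$ it follows from (c).
\item Define $R_0xyz$ by primitive recursion in $(M,S)$. This is possible because $z$ is a function of the model, by (a) and \eqref{eq:joint}. For admissible sequences, $(n,i)\mapsto R_0iy_nz_n$ arises from functions in $S$ by primitive recursion with parameter $n$. Hence $n\mapsto R_0x_ny_nz_n$ is in $S$.
\item Let $\mu f$ be the least zero of $f$, or $0$ if there is none. Then $n\mapsto\mu f_n$ is arithmetical in the first function in \eqref{eq:joint}.
\item Let $\U(f)$ be $0$ if the zero set of $f$ is in the ultrafilter of Lemma~\ref{lem:ultra}, and $1$ otherwise. By that lemma and \eqref{eq:joint}, $n\mapsto\U(f_n)$ is in $S$.
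\end{itemize}
So $B$ interprets all terms and satisfies the axioms for the constants, $(\mu)$ and $(\U)$. It is extensional because its elements of higher type are actual maps.

For a term $s[x^0]$ of type $0$ with parameters from $B$ we have $\lambda x.s\in B_1=S$. Therefore quantifier free formulas define sets of $(M,S)$ and satisfy induction. For $\QFAC$, write $\Aqf(f,x)$ as $s[f,x]=0$ and take $F:=\lambda f.\mu(\lambda x.s[f,x])$. Finally, $\Pi^0_1$-comprehension follows from $(\mu)$.
\end{proof}

\subsection*{Values of terms}

We will use Proposition~\ref{pro:model} in two situations. In each of them $N$ is a countable finite type structure and $M=N_0$.
\begin{enumerate}
\item[(I)] $N$ is a model of $\ACAw$, and $S=N_1$.
\item[(II)] $N$ is a model of $\PAw$, and $S$ consists of all functions $M\to M$ definable in $N$ with parameters.
\end{enumerate}
In both, $(M,S)$ is a countable model of $\ACA$ and every element of $N_1$ acts as a function in $S$.

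For $g\in S$ let $\bar gk\in M$ be the code of $\langle g(0),\dots,g(k-1)\rangle$. Let $[w]$ be the $T_0$-term of type $1$ that extends the finite sequence $w$ by zeros. Then $[\bar gk]$ is in $N_1$ even if $g$ is not. The next lemma is a version of the usual continuity argument for primitive recursive functionals, cf.\ \cite{Tr73}.

\begin{lemma}\label{lem:val}
Let $s[\vec p,g]$ be a $T_0$-term of type $0$, with parameters $\vec p$ from $N_0\cup N_1$ and $g\in S$. Then
\[
s^B[\vec p,g]=s^N[\vec p,[\bar gk]]\qquad\text{for all sufficiently large }k\in M.
\]
In particular, $s^B=s^N$ if $g$ does not occur.
\end{lemma}
\begin{proof}
We consider sequences in $N$ of the form $a_k=u^N[\bar gk]$, where $u[w^0]$ is a term with parameters from $N$. They are closed under pointwise application. For such a sequence and an element $b$ of $B$ of the same type define $a_k\conv b$ as follows.
\begin{itemize}
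\item At type $0$: $a_k=b$ for all sufficiently large $k$.
\item At type $\sigma\to\tau$: $a_ka'_k\conv bb'$ whenever $a'_k\conv b'$.
\end{itemize}
This relation is preserved by application, so it suffices to check the parameters and constants of $s$. Clearly $[\bar gk]\conv g$, and $c\conv c$ if $c$ is zero, the successor or one of the $\vec p$. For $\Pi$ and $\Sigma$, unfold the relation down to type $0$ and use the defining equations. No extensionality of $N$ is needed for this.

For $R_0$ let $x_k\conv x$, $y_k\conv y$ and $z_k\conv z$. We claim that for each $i\in M$
\[
R_0^Niy_kz_k=R_0^Biyz\qquad\text{for all sufficiently large }k.
\]
Both sides are in $S$ as functions of $(i,k)$. So the claim is arithmetical, and we may use induction on $i$. The case $i=0$ is $y_k\conv y$. For the step, apply $z_k\conv z$ to the induction hypothesis and to $i\conv i$. Since $x_k=x$ for large $k$, the claim for $i=x$ gives $R_0^Nx_ky_kz_k\conv R_0^Bxyz$.
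\end{proof}

The only proof theory that we need is G\"odel's theorem, which is proved by negative translation and functional interpretation.

\begin{theorem}[{\cite{Go58}, see \cite[Chapter~10]{Ko08}}]\label{thm:goedel}
From a derivation of $\forall f\,\exists g\,\Aqf(f,g)$ in $\PAw$ one can compute a closed term $t\in T$ with $\PAw\vdash\forall f\,\Aqf(f,tf)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $N$ be a countable model of $\PAw$ and let $f\in N_1$. Form $B$ as in situation (II). By Proposition~\ref{pro:model} there is a $g\in S$ with $B\models\Aqf(f,g)$. Lemma~\ref{lem:val}, applied to the finitely many terms of $\Aqf$, gives $N\models\Aqf(f,[\bar gk])$ for large $k$. By the completeness theorem,
\[
\PAw\vdash\forall f\,\exists g\,\Aqf(f,g).
\]
To compute $t$, enumerate derivations until one of this sentence appears, and apply Theorem~\ref{thm:goedel} to it.
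\end{proof}

Situation (I) gives the conservation result.

\begin{theorem}[Conservation]\label{thm:cons}
Every second order sentence provable in $\Sys$, in particular every such $\Pi^1_2$ sentence, is provable in $\ACAw$. Moreover, $\Sys$ is conservative over $\ACA$ and over $\PA$.
\end{theorem}
\begin{proof}
Suppose that $\ACAw$ does not prove the second order sentence $A$. Take a countable model $N$ of $\ACAw+\neg A$ and form $B$ as in situation (I). The quantifiers of $A$ have the same range in $N$ and $B$. By Lemma~\ref{lem:val}, its prime formulas have the same truth values. So $B$ is a model of $\Sys+\neg A$.

For $\ACA$, apply Proposition~\ref{pro:model} directly to a countable model in which the given sentence fails. For $\PA$ do the same, with $S$ the set of definable functions.
\end{proof}

\appendix
\section{Extraction without search}

Cohesive sets and Definition~\ref{def:BM} also lead to a direct transformation of proofs. Nothing above depends on this appendix.

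Let $\mu$ now be a constant for the least-zero operator. We use two standard facts about $\RCAw+(\mu)$, on which \cite{Kr12} relies as well. Neither concerns ultrafilters, and both are given by explicit transformations.
\begin{enumerate}
\item[(A)] Let $P(\U^2,X^1,Y^1)$ be a quantifier free formula of $T_0[\mu]$, with a conjunct that expresses $X=_1Y\rightarrow\U(X)=\U(Y)$. A derivation of
\[
\forall X,Y\,P(\U,X,Y)\rightarrow\forall f\,\exists g\,\Aqf(f,g)
\]
yields $T_0[\mu]$-terms $t_X,t_Y,t_g$ in the variables $\U,f$ and a derivation of $P(\U,t_X,t_Y)\rightarrow\Aqf(f,t_g)$. This is elimination of extensionality followed by the functional interpretation; see \cite[Sections~10.4, 10.5]{Ko08} and \cite[8.3.1]{AF98}.
\item[(B)] A derivation of $\forall f\,\exists g\,\Aqf(f,g)$ yields a realizer in $T$; see \cite[Theorem~8.3.4]{AF98}, \cite[Section~11.3]{Ko08} and \cite[Corollary~4.4]{Ko99}.
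\end{enumerate}
By (B), it remains to remove $(\U)$. The following argument does this without normalization or partial ultrafilters.

\begin{proposition}
A derivation of $\forall f\,\exists g\,\Aqf(f,g)$ in $\Sys$ can be transformed, without search, into one in $\RCAw+(\mu)$.
\end{proposition}
\begin{proof}
Apply (A) to the conjunction $P$ of the clauses in Definition~\ref{def:U} and the extensionality clause, made quantifier free with $\mu$. Now argue in $\RCAw+(\mu)$ and fix $f$. Put $\U_C(X):=0$ if $C\subseteq^*X$, and $\U_C(X):=1$ otherwise. For infinite $C$ this satisfies all clauses of $P$ except possibly $X\in\U_C\lor\overline X\in\U_C$. So it suffices to find an infinite $D$ that is cohesive for the single set $t_X[\U_D,f]$, since then $\Aqf(f,t_g[\U_D,f])$ holds.

For each type we define when a family $(a_{C,n})$, indexed by sets $C$ and numbers $n$, is \emph{stable}.
\begin{itemize}
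\item At type $0$: every infinite set has an infinite subset $D$ such that $a_{C,n}=a_{D,n}$ for all $n$ and all infinite $C\subseteq D$.
\item At type $\sigma\to\tau$: the family $(a_{C,r(n)}b_{C,n})$ is stable for every $r^1$ and every stable $(b_{C,n})$.
\end{itemize}
As in (b) and (c), stability is preserved by reindexing $n$ and by application. Consequently a family that does not depend on $n$ is stable if it takes stable arguments to a stable value. This shows that $\Pi$ and $\Sigma$ are stable.

Suppose we are given an infinite set and finitely many stable families of types $0$, $1$ and $0\to0\to0$. Using projections as in \eqref{eq:joint} and shrinking repeatedly, we find an infinite subset $D$ such that none of these families depends on the choice of an infinite $C\subseteq D$. Hence zero, successor, $R_0$, $\mu$ and $f$ are stable. The family $(\U_C)$ is stable too. Indeed, given a stable argument $(b_{C,n})$ and such a $D$, use Lemma~\ref{lem:coh} to shrink $D$ until it is cohesive for $(b_{D,n})_n$. Then $\U_C(b_{C,n})=\U_D(b_{D,n})$ for all infinite $C\subseteq D$.

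By recursion on the term $t_X$ we obtain a derivation that $(t_X[\U_C,f])$ is stable. So it has one fixed value $X$ for all infinite subsets $C$ of some infinite set. Any infinite subset $D$ of this set that is cohesive for $X$ is as required.
\end{proof}

\end{document}
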